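# The maximum sturdiness of IU-families: the second-order term and the optimality of products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Liu, Feng and Li proved the conjecture of Frankl and Wang that an IU-family on $[n]$ has sturdiness at most $2^{n-4}$. We show that this bound is never attained, and that the true maximum is $(1-\Theta(\frac{\log n}{n}))2^{n-4}$. More precisely, we show that the product of an intersecting family and a union family on disjoint ground sets is optimal up to an error of smaller order than the second term.

## 1. Introduction

A family $\mathcal G\subseteq 2^{[n]}$ is an *IU-family* if $G\cap G'\ne\emptyset$ and $G\cup G'\neq[n]$ for all $G,G'\in\mathcal G$. For $i\ne j$ let
$$\mathcal G(i,\bar j)=\{G\setminus\{i\}:G\in\mathcal G,\ i\in G,\ j\notin G\}.$$
The *sturdiness* and the *diversity* of a family are
$$\beta(\mathcal G)=\min_{i\neq j}|\mathcal G(i,\bar j)|,\qquad \gamma(\mathcal G)=\min_j|\{G\in\mathcal G:j\notin G\}|.$$
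For $n\ge2$, let $\beta_n$ be the maximum sturdiness of an IU-family on $[n]$, and define $\delta_n$ by
$$\beta_n=(1-\delta_n)\,2^{n-4}.$$
Let $\gamma_n$ be the maximum diversity of an intersecting family in $2^{[n]}$.

### Previous results

Frankl and Wang [5] introduced sturdiness and conjectured that $\beta_n\le 2^{n-4}$. They proved this for families contained in the product of an intersecting family and a union family on complementary sets. Wu, Liu, Feng and Li [12] proved the conjecture in full, that is, $\delta_n\ge0$. To my knowledge this is the best upper bound on $\beta_n$ so far.

For families that are only assumed to be intersecting, the sturdiness is at most $2^{n-3}$ [5]. The majority family attains this for odd $n$, so in that problem there need be no second-order loss.

Frankl and Kupavskii [4] (see also [8]) proved that $\gamma_n=(1-\Theta(\frac{\log n}n))2^{n-2}$, using the Kahn–Kalai–Linial (KKL) theorem [7].

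### New results

**Theorem 1.** *We have $\delta_n>0$ for every $n\geq 2$, and*
$$(2-o(1))\frac{\ln n}{n}\ \le\ \delta_n\ \le\ (4+o(1))\frac{\log_2 n}{n}.$$
*In particular, there is an absolute constant $c>0$ such that every IU-family $\mathcal G\subseteq2^{[n]}$, $n\ge2$, satisfies*
$$\beta(\mathcal G)\le\Big(1-c\,\frac{\ln n}{n}\Big)2^{n-4},$$
*and this is best possible apart from the value of $c$.*

Our main result identifies the second-order term asymptotically, in terms of diversity. Throughout, $a$ and $b$ denote positive integers.

**Theorem 2.** *We have*
$$\max_{a+b=n}\gamma_a\gamma_b\ \le\ \beta_n\ \le\ \max_{a+b=n}\gamma_a\gamma_b+O\Big(2^n\,\frac{(\ln n)^{7/8}}{n}\Big).$$

By Theorem 1, the error term is $o(2^{n-4}-\beta_n)$.

Write $\gamma_n=(1-\tau_n)2^{n-2}$. As recalled in Section 2, $\tau_n$ is the least possible maximum influence of an odd Boolean function of $n$ variables. Thus
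$$\kappa=\liminf_{n\to\infty}\frac{n\tau_n}{\ln n}$$
is the optimal constant in the KKL theorem for odd functions.

**Corollary 3.** *We have $\liminf n\delta_n/\ln n=4\kappa$. If $n\tau_n/\ln n$ converges, then $\delta_n=(4\kappa+o(1))\ln n/n$.*

We do not determine $\kappa$. Our bounds give $\frac12\le\kappa\le\frac1{\ln2}$. Corollary 3 shows that closing the gap between the constants in Theorem 1 would require finding this sharp KKL constant.

### Method

An extremal IU-family has the form $\{f=1,\ g=-1\}$, where $f$ and $g$ are odd increasing Boolean functions. A correlation inequality of Eldan shows that the influences of $f$ and $g$ are concentrated on disjoint sets $X$ and $Y$.

This does not yet give a product, because variables that carry a small share of the total influence cannot in general be discarded. The main step is a folding lemma (Lemma 6). It absorbs those variables into $X$ while keeping the function odd and barely increasing the influences on $X$. The same lemma gives the construction behind the upper bound on $\delta_n$.

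## 2. Preliminaries

All implied constants are absolute. Identify $G\subseteq[n]$ with the point $x\in\{\pm1\}^n$ that has $x_i=1$ exactly for $i\in G$. The cube carries the uniform measure, and Boolean functions take values $\pm1$.

Write $x^P$ for $x$ with the coordinates in $P$ negated. Put $\chi_S(x)=\prod_{i\in S}x_i$ and $\hat f(S)=\mathbb E[f\chi_S]$. The influence of variable $i$ is
$$\operatorname{Inf}_i(f)=\Pr\big[f(x)\ne f(x^{\{i\}})\big].$$
For increasing $f$ it equals $\hat f(\{i\})$, and we abbreviate it to $f_i$.

Let $\mathcal M_n$ be the set of increasing Boolean functions on $\{\pm1\}^n$ that are *odd*, meaning $f(-x)=-f(x)$. It is standard that the maximal intersecting families are exactly the sets $\{f=1\}$ with $f\in\mathcal M_n$. Such a family has $2^{n-2}(1-f_j)$ members avoiding $j$. Hence
$$\tau_n=\min_{f\in\mathcal M_n}\max_i f_i .$$
Adding unused variables shows that $\tau_n$ is non-increasing. Put
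$$\sigma_n=\min_{a+b=n}(\tau_a+\tau_b).$$

We use three known inequalities.

**Harris's inequality [6].** Two increasing functions on the cube have non-negative covariance.

**Eldan's inequality [3, Theorem 2].** There is an absolute constant $c_0>0$ such that, if $f,g\in\mathcal M_n$ and $W=\sum_i f_ig_i>0$, then
$$\mathbb E[fg]\ \ge\ c_0\,\frac{W}{\sqrt{\ln(2e/W)}}. \tag{1}$$
Here $W\le1$ by Cauchy–Schwarz and Parseval. This sharpens, for odd functions, an inequality of Talagrand [11]. Chang, Li, Wang and Wang [2] give another proof, with an explicit constant.

**The KKL inequality [7].** If $f$ is Boolean, $\mathbb Ef=0$, and all its influences are at most $\tau\le1$, then
$$\sum_i\operatorname{Inf}_i(f)\ \ge\ \tfrac12\ln(1/\tau). \tag{2}$$
We recall the standard derivation of this constant (see [9] and [10, Chapter 9]). Hypercontractivity gives
$$\sum_{S\ni i}p^{|S|-1}\hat f(S)^2\le\operatorname{Inf}_i(f)^{2/(1+p)}\le\operatorname{Inf}_i(f)\,\tau^{(1-p)/2}\qquad(0\le p\le1).$$
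Sum over $i$ and integrate over $p\in[0,1]$. The left side becomes $1$, and (2) follows.

We also need two elementary operations. The first is the usual monotonization [1, 7], together with the observation that it preserves oddness.

**Lemma 4.** *If some odd Boolean function of at most $N$ variables has all influences at most $t$, then $\tau_N\le t$.*

*Proof.* Fix $i$. On each edge of the cube in direction $i$, rearrange the two values of the function into increasing order. If an edge carries $(u,v)$, then its antipodal edge carries $(-v,-u)$. Sorting preserves this relation, so the function stays odd.

The influence of $i$ is unchanged. No other influence increases, since sorting two pairs cannot increase their Hamming distance. Each step that changes the function increases $\mathbb E[f\sum_kx_k]$. So repeated sorting ends at an odd increasing function. ∎

**Lemma 5 (splitting).** *Let $f$ be an odd Boolean function, $i$ a variable, and $\lambda\ge1$. We can replace $x_i$ by at most $3\lambda^2$ new variables so that the function remains odd and Boolean, each new variable has influence at most $\operatorname{Inf}_i(f)/\lambda$, and all other influences are unchanged.*

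*Proof.* Let $k$ be the least odd integer with $k\ge\lambda^2$, so that $k\le3\lambda^2$. Substitute for $x_i$ the majority of $k$ new variables. Majority is odd, hence balanced, so the other influences do not change. Its $k$ influences are equal Fourier coefficients, so each is at most $k^{-1/2}$ by Parseval. The influence of a new variable is $\operatorname{Inf}_i(f)$ times its influence on the majority. ∎

## 3. The folding lemma

Random identification of variables is a familiar device. The following version controls all the resulting influences at once.

**Lemma 6 (folding).** *Let $1\le d<m$ be integers and let $\varepsilon>0$. Let $f$ be an odd Boolean function whose variable set $V$ is partitioned into classes $V_0,V_1,\dots,V_r$, with $|V_0|\le m$ and $|V_t|\le m-d$ for $t\ge1$. Suppose that every variable in $V_t$ has influence at most $\theta_t$. Then for every integer*
$$N\ \ge\ m+\frac{3m}{d\,\varepsilon^2}\Big(\sum_{t=0}^r\sqrt{\theta_t}\Big)^2$$
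*we have*
$$\tau_N\le\varepsilon+\sum_{t=0}^r\theta_t.$$

*Proof.* Number the elements of each class $V_t$ by $1,\dots,|V_t|$. Put $u_0=0$, and choose $u_1,\dots,u_r\in[d]$ uniformly and independently. Define $\pi:V\to[m]$ by sending the $j$th element of $V_t$ to $j+u_t$. This map is injective on each class.

Independently choose a uniform $s\in\{\pm1\}^V$. For $z\in\{\pm1\}^m$ set
$$x(z)_i=s_iz_{\pi(i)},\qquad F(z)=f(x(z)).$$
Then $F$ is an odd Boolean function of $m$ variables.

*Influences of $F$.* Let $\varphi_i$ be the indicator of $\{x:f(x)\neq f(x^{\{i\}})\}$. Let $P_i$ be the set of variables that lie in an earlier class than $i$ and have the same image under $\pi$. Put
$$Q_i=\mathbb E_z\,\varphi_i\big(x(z)^{P_i}\big).$$
Negating $z_k$ negates the coordinates of $x(z)$ in $\pi^{-1}(k)$. Negate these one at a time, in the order of their classes. If the value of $f$ changes overall, then it changes at one of these steps. Hence
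$$\operatorname{Inf}_k(F)\le\sum_{i\in\pi^{-1}(k)}Q_i. \tag{3}$$

*Concentration of $Q_i$.* Call $S\subseteq V$ *$\pi$-even* if it meets every fibre of $\pi$ in an even number of elements. The average $\mathbb E_z\chi_S(x(z))$ equals $\chi_S(s)$ if $S$ is $\pi$-even, and $0$ otherwise. Since $\hat\varphi_i(\emptyset)=\operatorname{Inf}_i(f)$, we get
$$Q_i-\operatorname{Inf}_i(f)=\sum_{\substack{S\ne\emptyset\\ S\ \pi\text{-even}}}(-1)^{|S\cap P_i|}\,\hat\varphi_i(S)\,\chi_S(s).$$
The set $P_i$ does not depend on $s$. So for each fixed $\pi$,
$$\mathbb E_s\big(Q_i-\operatorname{Inf}_i(f)\big)^2=\sum_{\substack{S\ne\emptyset\\ S\ \pi\text{-even}}}\hat\varphi_i(S)^2 .$$

We claim that a fixed non-empty $S$ is $\pi$-even with probability at most $1/d$. If $S\subseteq V_0$, it is never $\pi$-even. Otherwise choose $t\ge1$ with $S\cap V_t\ne\emptyset$, and fix all shifts except $u_t$. For $S$ to be $\pi$-even, $\pi(S\cap V_t)$ must equal the set of those $k$ whose fibre meets $S\setminus V_t$ in an odd number of elements. That set does not depend on $u_t$. Different shifts of a non-empty finite set of integers are different sets, so at most one value of $u_t$ works. This proves the claim.

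Averaging over $\pi$ and using Parseval,
$$\mathbb E\big(Q_i-\operatorname{Inf}_i(f)\big)^2\le\frac{\mathbb E\varphi_i^2}{d}=\frac{\operatorname{Inf}_i(f)}d. \tag{4}$$

*Removing the errors.* Let $e^{(t)}\in\mathbb R^m$ have the entry $|Q_i-\operatorname{Inf}_i(f)|$ in position $\pi(i)$ for each $i\in V_t$, and zeros elsewhere. By (4), $\mathbb E\|e^{(t)}\|^2\le m\theta_t/d$, where $\|\cdot\|$ is the Euclidean norm.

Put $e=\sum_te^{(t)}$. By the triangle inequality in $L^2$, some choice of $\pi$ and $s$ satisfies
$$\|e\|^2\le\frac md\Big(\sum_t\sqrt{\theta_t}\Big)^2.$$
Fix this choice, and write $T=\sum_t\theta_t$. Each fibre contains at most one variable of each class, so (3) gives $\operatorname{Inf}_k(F)\le T+e_k$.

Apply Lemma 5 with $\lambda=e_k/\varepsilon$ to every $k$ with $e_k>\varepsilon$. The resulting odd function has at most $m+3\|e\|^2/\varepsilon^2\le N$ variables. All its influences are at most $T+\varepsilon$. Lemma 4 completes the proof. ∎

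Our first application folds an odd variant of the tribes function of Ben-Or and Linial [1].

**Proposition 7.** $\displaystyle \tau_N\le\frac{\log_2N+O((\ln N)^{7/8})}{N}$.

*Proof.* Let $N$ be large and put $\ell=\ln N$. Choose the integer $w$ for which $q=2^{1-w}$ satisfies
$$\frac{\ell^{3/4}}{2N}<q\le\frac{\ell^{3/4}}N.$$
Then $2\le w\le\log_2N$. Put
$$d=\lceil N\ell^{-1/8}\rceil,\qquad m=N-d,\qquad k=\lfloor(m-d)/w\rfloor .$$
Thus $1/k\le(\log_2N+O(\ell^{7/8}))/N$. Choose $r$ so large that $(1-q)^{rk}\le q$.

Take $rk$ disjoint blocks of $w$ variables each, in a fixed order, and one further variable $x_0$. Call a block *constant* if all its variables are equal, which has probability $q$. Let $f(x)$ be the common value on the first constant block, or $x_0$ if there is none. This function is odd.

The influence of $x_0$ is $(1-q)^{rk}\le q$. Negating a variable in the $j$th block changes $f$ exactly when all of the following hold:

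- No earlier block is constant. This has probability $(1-q)^{j-1}$.
- The other $w-1$ variables of the block share a value $v$. This has probability $2q$.
- The same rule, applied to the later blocks and $x_0$, returns $-v$. Given the first two conditions, this has probability $\frac12$.

So that variable has influence $q(1-q)^{j-1}$.

Let $V_0=\{x_0\}$. For $t\in[r]$, let $V_t$ be the union of blocks $(t-1)k+1,\dots,tk$, so that $|V_t|=kw\le m-d$. In Lemma 6 we may take $\theta_0=q$ and $\theta_t=q\exp(-(t-1)qk)$. Since $1/(1-\exp(-y))\le1+1/y$ for $y>0$,
$$\sum_t\theta_t\le2q+\frac1k,\qquad \Big(\sum_t\sqrt{\theta_t}\Big)^2\le\Big(2\sqrt q+\frac2{k\sqrt q}\Big)^2=O\Big(\frac{\ell^{5/4}}N\Big).$$
With $\varepsilon=\ell^{7/8}/N$ we obtain
$$\frac{3m}{d\varepsilon^2}\Big(\sum_t\sqrt{\theta_t}\Big)^2=O\big(N\ell^{1/8+5/4-7/4}\big)=O(N\ell^{-3/8}).$$
For large $N$ this is at most $d=N-m$. Lemma 6 gives $\tau_N\le\varepsilon+2q+1/k$, as required. ∎

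**Corollary 8.** $\displaystyle (2-o(1))\frac{\ln n}n\le\sigma_n\le(4+o(1))\frac{\log_2n}n$.

*Proof.* The upper bound follows from $\sigma_n\le2\tau_{\lfloor n/2\rfloor}$ and Proposition 7.

For the lower bound, let $\sigma_n=\tau_a+\tau_b$ with $a+b=n$. By (2),
$$a\tau_a\ge\tfrac12\ln(1/\tau_a)\ge\tfrac12\ln(1/\sigma_n)\ge(\tfrac12-o(1))\ln n, \tag{5}$$
and likewise for $b$. Now use $1/a+1/b\ge4/n$. ∎

## 4. IU-families as pairs of odd functions

For $f,g\in\mathcal M_n$, let
$$\mathcal G_{f,g}=\{x:f(x)=1,\ g(x)=-1\}.$$
Its members lie in the intersecting family $\{f=1\}$, and their complements lie in the intersecting family $\{g=1\}$. So it is an IU-family.

Conversely, let $\mathcal G$ be an IU-family. Extend $\mathcal G$ to a maximal intersecting family $\{f=1\}$, and extend the family of its complements to a maximal intersecting family $\{g=1\}$. Then $\mathcal G\subseteq\mathcal G_{f,g}$. Sturdiness is monotone under inclusion, so $\beta_n$ is attained by some $\mathcal G_{f,g}$.

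Fix $i\ne j$ and consider the subcube $\{x_i=1,\ x_j=-1\}$. Oddness gives $\hat f(\emptyset)=\hat f(\{i,j\})=0$, so the mean of $f$ on this subcube is $f_i-f_j$. Likewise the mean of $g$ is $g_i-g_j$. Let $c_{ij}$ be the covariance of $f$ and $g$ on the subcube. The indicator of $\mathcal G_{f,g}$ is $(1+f)(1-g)/4$, so
$$2^{4-n}\,|\mathcal G_{f,g}(i,\bar j)|=(1+f_i-f_j)(1-g_i+g_j)-c_{ij}. \tag{6}$$
Both factors on the right are non-negative, and $c_{ij}\ge0$ by Harris's inequality.

**Proposition 9.** *If $a+b=n$, then $\beta_n\ge\gamma_a\gamma_b$. Consequently $\delta_n\le\sigma_n$.*

*Proof.* Let $f$ depend only on the first $a$ variables and have maximum influence $\tau_a$. Let $g$ depend only on the last $b$ variables and have maximum influence $\tau_b$. Then all $c_{ij}$ vanish, and (6) gives
$$\beta(\mathcal G_{f,g})\ge2^{n-4}(1-\tau_a)(1-\tau_b)=\gamma_a\gamma_b\ge2^{n-4}(1-\tau_a-\tau_b).\qquad∎$$

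**Proposition 10.** *For every $n\ge2$ we have $\delta_n>0$.*

*Proof.* Suppose that $\beta(\mathcal G_{f,g})\ge2^{n-4}$. By (6), $(1+f_i-f_j)(1-g_i+g_j)\ge1$ for all $i\ne j$. Multiplying these inequalities for $(i,j)$ and $(j,i)$ gives
$$1\le\big(1-(f_i-f_j)^2\big)\big(1-(g_i-g_j)^2\big).$$
So all the $f_i$ are equal and all the $g_i$ are equal. Then (6) forces $c_{ij}=0$ for all $i\ne j$.

The common influences are positive, because $f$ and $g$ are not constant. Choose points $x$ and $y$ with $f(x)\ne f(x^{\{n\}})$ and $g(y)\ne g(y^{\{n\}})$. By oddness, $-x$ and $-y$ have the same properties.

The coordinates $x_1,\dots,x_{n-1}$ are not all equal. Otherwise $f(-1,\dots,-1,1)=1$. Monotonicity and oddness would then force $f$ to be the $n$th coordinate function, whose influences are not all equal. The same applies to $y$. For $n=2$ this is already a contradiction.

For $n\ge 3$, the pairs $\{i,j\}\subseteq[n-1]$ with $x_i\ne x_j$ form a connected graph on $[n-1]$. So one of these pairs also has $y_i\ne y_j$. After negating $x$ or $y$ if necessary, we have $x_i=y_i=1$ and $x_j=y_j=-1$.

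Thus the restrictions $f',g'$ of $f,g$ to this subcube both depend on the $n$th variable. Condition on that variable. The law of total covariance and Harris's inequality give
$$c_{ij}\ge\operatorname{Inf}_n(f')\operatorname{Inf}_n(g')>0,$$
a contradiction. ∎

## 5. Products are optimal to second order

**Proposition 11.** $\displaystyle \sigma_n\le\delta_n+O\Big(\frac{(\ln n)^{7/8}}n\Big)$.

*Proof.* Let $n$ be large, and put
$$\ell=\ln n,\qquad\theta=\ell^{7/8}/n,\qquad\delta=\delta_n.$$
By Corollary 8 and Propositions 9 and 10, we have $0<\delta=O(\ell/n)$. Choose $f,g\in\mathcal M_n$ such that $\mathcal G=\mathcal G_{f,g}$ has sturdiness $\beta_n$. Define
$$h_i=f_i-g_i,\qquad \mu_i=\min(f_i,g_i),\qquad A=\max_ih_i,\qquad B=\max_i(-h_i),$$
$$X=\{i:h_i>0\},\qquad Y=\{i:h_i<0\}.$$
Then $f_i\le A+\mu_i$ for $i\in X$, and $f_i=\mu_i$ for $i\notin X$. The corresponding statements hold for $g$, $B$ and $Y$.

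**Step 1: $A+B\le\delta+\delta^2$.**

By (6) and the AM–GM inequality, for all $i\ne j$,
$$\sqrt{1-\delta}\le\sqrt{(1+f_i-f_j)(1-g_i+g_j)}\le1+\frac{h_i-h_j}2.$$
So $h_j-h_i\le2(1-\sqrt{1-\delta})\le\delta+\delta^2$. This also holds trivially for $i=j$. Now maximize over $i$ and $j$.

**Step 2: the influences of $f$ and $g$ overlap little.**

We use the double counting of Frankl and Wang [5]:
$$n(n-1)\beta(\mathcal G)\le\sum_{G\in\mathcal G}|G|(n-|G|)\le\frac{n^2}4|\mathcal G|.$$
Since $|\mathcal G|=2^{n-2}(1-\mathbb E[fg])$, this says that $(1-\frac1n)(1-\delta)\le1-\mathbb E[fg]$. Hence
$$\mathbb E[fg]\le\delta+\frac1n=O(\ell/n).$$

Let $W=\sum_if_ig_i$. Either $W<1/n$, or (1) gives $W\le c_0^{-1}\,\mathbb E[fg]\sqrt{\ln(2en)}$. In both cases $W=O(\ell^{3/2}/n)$. Therefore
$$\sum_i\mu_i^2\le W=O(\ell^{3/2}/n),\qquad\sum_i\mu_i\le\sqrt{nW}=O(\ell^{3/4}). \tag{7}$$

**Step 3: $0<A,B=O(\ell/n)$ and $|X|,|Y|=\Omega(n)$.**

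Suppose that $X$ is empty. Then $f_i=\mu_i$ for all $i$. By (7), $\max_if_i\le n^{-1/3}$ and $\sum_if_i=O(\ell^{3/4})$, which contradicts (2). So $X\ne\emptyset$, and likewise $Y\neq\emptyset$.

Thus $A$ and $B$ are both positive. By Step 1, both are $O(\ell/n)$. It follows that $\max_if_i\le A+\sqrt W\le n^{-1/3}$. By (2) and (7),
$$\frac\ell6\le\sum_if_i\le|X|\,A+O(\ell^{3/4}).$$
Hence $|X|=\Omega(n)$. The same argument gives $|Y|=\Omega(n)$.

**Step 4: $\tau_{|X|}\le A+O(\theta)$ and $\tau_{|Y|}\le B+O(\theta)$.**

By symmetry it suffices to prove the first bound. By (7), the number of $i$ with $\mu_i>\theta$ is at most $W/\theta^2=O(n\ell^{-1/4})$. By Step 3 we can choose $Z\subseteq X$ that contains all such indices of $X$ and satisfies
$$n\ell^{-1/4}\le|Z|=O(n\ell^{-1/4}).$$

Put $V_0=X\setminus Z$ and $m=|V_0|$, so that $m=\Omega(n)$. Every $i\in V_0$ has $f_i\le A+\theta$. The remaining variables satisfy
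$$\sum_{i\notin V_0}f_i^2\le2\sum_i\mu_i^2+2|Z|A^2=O(\ell^{7/4}/n)=O(n\theta^2).$$

Apply Lemma 5, with $\lambda=f_i/\theta$, to every $i\notin V_0$ with $f_i>\theta$. This gives an odd Boolean function in which the influences on $V_0$ are unchanged. Every other variable has influence at most $\theta$, and the number of such variables is at most
$$n+3\theta^{-2}\sum_{i\notin V_0}f_i^2=O(n).$$

Put $d=\lfloor m/2\rfloor$. Since $m=\Omega(n)$, we can partition these other variables into $r=O(1)$ classes $V_1,\dots,V_r$, each of size at most $m-d$. Take
$$\theta_0=A+\theta,\qquad\theta_1=\dots=\theta_r=\varepsilon=\theta.$$
Every $\theta_t$ is $O(\ell/n)$, so
$$\frac{3m}{d\varepsilon^2}\Big(\sum_{t=0}^r\sqrt{\theta_t}\Big)^2=O\Big(\frac{\ell}{n\theta^2}\Big)=O(n\ell^{-3/4}).$$
For large $n$ this is at most $|Z|$. So Lemma 6 applies with $N=m+|Z|=|X|$, and gives $\tau_{|X|}\le A+(r+2)\theta$.

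**Conclusion.** The sets $X$ and $Y$ are disjoint and non-empty, and $\tau_N$ is non-increasing in $N$. By Steps 4 and 1,
$$\sigma_n\le\tau_{|X|}+\tau_{n-|X|}\le\tau_{|X|}+\tau_{|Y|}\le A+B+O(\theta)\le\delta+\delta^2+O(\theta).$$
Finally, $\delta^2=O(\ell^2/n^2)=O(\theta)$. ∎

## 6. Proofs of the main results

Propositions 9 and 11 together give
$$\sigma_n-O\Big(\frac{(\ln n)^{7/8}}n\Big)\le\delta_n\le\sigma_n. \tag{8}$$

*Proof of Theorem 1.* Positivity is Proposition 10. The asymptotic bounds follow from (8) and Corollary 8. Together these show that $\inf_{n\ge2}n\delta_n/\ln n>0$, which gives the constant $c$. ∎

*Proof of Theorem 2.* The lower bound is Proposition 9. For the upper bound, (8) gives
$$\max_{a+b=n}\gamma_a\gamma_b\ge2^{n-4}(1-\sigma_n)\ge\beta_n-O\Big(2^n\frac{(\ln n)^{7/8}}n\Big).\qquad∎$$

*Proof of Corollary 3.* By (8), it suffices to prove the statements with $\sigma_n$ in place of $\delta_n$. Let $\sigma_n=\tau_a+\tau_b$ with $a+b=n$. Since $\tau_a,\tau_b=O(\ln n/n)$, inequality (5) gives $a,b=\Omega(n)$. Hence
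$$\sigma_n\ge(\kappa-o(1))\Big(\frac1a+\frac1b\Big)\ln n\ge(4\kappa-o(1))\frac{\ln n}n.$$
Both statements now follow from $\sigma_n\le2\tau_{\lfloor n/2\rfloor}$. ∎

**Remark.** Products are not always exactly optimal. The translates of $\{1,2,4\}$ and the translates of $\{3,5,6\}$ in $\mathbb Z_7$ form two Fano planes with no common line. The lines of the first, together with the complements of the lines of the second, form an IU-family of sturdiness $2+2=4$. On the other hand, $\gamma_m<2^{m-2}$ gives $\gamma_1=\gamma_2=0$, $\gamma_3\le1$ and $\gamma_4\le3$. So $\max_{a+b=7}\gamma_a\gamma_b\le3<\beta_7$.
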